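\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite,hyperref}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\hg}{h^0\gamma}
\newcommand{\MZp}{M_{Z'}}

\begin{document}

\begin{center}
{\large\bf Higgs-photon resonances with large branching fractions}\\[5mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We show that a $Z'$ boson produced from quarks at the LHC can decay into a Higgs boson and a photon ($\hg$) with a branching fraction above 30\%, compared with about $10^{-5}$ in earlier renormalizable models. We first derive a sharp upper bound on the 1-loop width induced by any set of vectorlike fermions heavier than $\MZp/2$ that generates no logarithmic kinetic mixing. Only one spectrum saturates the bound. That spectrum has a generalized CP symmetry, which allows $Z'\to\hg$ but forbids kinetic mixing and the electron electric dipole moment. We embed it in a renormalizable, anomaly-free model. At $\sqrt s=13$ TeV the leading-order cross section times branching fraction can exceed 10 fb at a mass of 750 GeV, a hundred times the rate obtained previously near that mass. It stays above 0.1 fb up to 2 TeV, where it reaches 0.6 fb for somewhat larger couplings. The existing $\hg$ searches already exclude part of the parameter space, in a region where dijet and dilepton searches are not sensitive.
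\end{abstract}

\tableofcontents

\section{Introduction}

Resonances that consist of a Higgs boson and a photon have become part of the diboson program at the Large Hadron Collider (LHC). The ATLAS and CMS experiments have each performed two searches in this channel \cite{early,ATLAS,CMS}, and the latest ones probe cross sections near 0.1 fb at multi-TeV masses.

The models available for interpreting these searches predict much smaller signals. The benchmark used by both experiments is due to Dobrescu, Fox and Kearney \cite{DFK}, who studied the 1-loop decay $Z'\to\hg$ of a vector boson coupled to baryon number (see also \cite{Cox} for a top-philic $Z'$). They found a branching fraction of at most $2.3\times10^{-5}$ from Standard Model (SM) loops. With vectorlike leptons added, they obtained rates above 1 fb for masses up to 450 GeV, and above 0.1 fb up to 800 GeV. The ATLAS limit at the low end of its mass range is two orders of magnitude weaker than the latter value. To obtain 0.6 fb at 2 TeV, Ref.~\cite{DFK} replaced the photon by a light particle decaying into collimated photons. As far as we know, no renormalizable model with a genuine photon has been shown to reach the experimental limits.

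There are two obstacles. If the quarks and the particles in the loop have comparable $Z'$ couplings, then dijet searches limit the loop amplitude. If instead the loop particles couple much more strongly, then they generically induce a kinetic mixing, and the $Z'$ shows up in lepton pairs.

In this paper we remove both obstacles. We ask which set of fermions maximizes the $\hg$ width for a given overall strength of their couplings. The answer is unique, and it possesses a symmetry that forbids kinetic mixing. The coupling to quarks breaks that symmetry, so it can be naturally small. The resulting model increases the branching fraction by four orders of magnitude, and the cross section by two orders of magnitude near 750 GeV.

Several of our ingredients are known. Loops that couple a pseudoscalar to a photon and a dark photon form the dark axion portal \cite{Kaneta}. Pairs of fermions exchanged by a dark charge conjugation have been used to cancel kinetic mixing, both in that context \cite{Hook} and for vector dark matter \cite{DiFranzo}. The 1-loop decay of a $Z'$ into a photon and a light singlet was studied in \cite{Chala}. A singlet that mixes with the Higgs boson and has pseudoscalar couplings to charged fermions appears in \cite{McKeen}, and we generate the $Z'$ coupling to quarks as in \cite{Fox}. For the crossed process, Higgs decay into a photon and a dark photon, Ref.~\cite{Beauchesne} found that Higgs rates and the electron electric dipole moment (EDM) severely restrict the minimal models. What is new here is the bound and its unique extremum, the use of the product of CP and dark charge conjugation to protect a Higgs-photon resonance, and the model with its LHC rates.

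Section 2 summarizes the experimental limits and relates the signal to the $\hg$ width. In Section 3 we derive the bound and identify the symmetry. The model, its predictions and the constraints on it are presented in Section 4, and our conclusions in Section 5. The loop integrals are evaluated in the Appendix.

\section{Status of Higgs-photon resonance searches}

With 139 fb$^{-1}$ at $\sqrt s=13$ TeV, ATLAS \cite{ATLAS} has set 95\% CL limits on the cross section times branching fraction, $\sigma B$, of a narrow spin-1 resonance. These lie between 11.6 fb and 0.11 fb for masses of 0.7--4 TeV. The CMS search with 138 fb$^{-1}$ \cite{CMS} covers 0.7--3.5 TeV, and its best limits are below 0.1 fb.

For a narrow $Z'$ produced by quark annihilation, the leading-order rate is \cite{Franceschini}
\be
\sigma B=\frac{3}{s}\,\frac{\Gamma(Z'\to\hg)}{\MZp}\,\sum_q C_q\,B(Z'\to q\bar q)~,
\label{eq:sigma}
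\ee
where $3/s=6.91$ pb and the $C_q$ are dimensionless parton luminosities. At 750 GeV, Ref.~\cite{Franceschini} gives
\be
C_u=1054~,\quad C_d=627~,\quad C_s=83~,\quad C_c=36~,\quad C_b=15.3~.
\ee
At 2 TeV, Ref.~\cite{DFK} quotes a production cross section of 60 fb for a vector coupling $0.4/6$ to each flavor. This corresponds to $\Gamma(Z'\to q\bar q)/\MZp=3.54\times10^{-4}$ per flavor, and hence to $\sum_qC_q=24.5$. The up quark supplies 58\% of the sum at 750 GeV, and its share grows with the mass. We adopt the conservative value $C_u=12$ at 2 TeV.

The sum in Eq.~(\ref{eq:sigma}) is at most $C_u$. Once the quarks dominate the total width, increasing their coupling adds dijet events but no $\hg$ events. The quantity that matters is therefore $\Gamma(Z'\to\hg)/\MZp$. It must be at least $1.4\times10^{-6}$ to give 10 fb at 750 GeV.

\section{One-loop decays of a vector boson to $\hg$}

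The on-shell amplitude is described by two operators,
\be
h\,Z'_{\mu\nu}\left(c\,F^{\mu\nu}+\tilde c\,\widetilde F^{\mu\nu}\right)~,
\label{eq:ops}
\ee
where $\widetilde F^{\mu\nu}=\frac12\epsilon^{\mu\nu\rho\sigma}F_{\rho\sigma}$. For real coefficients the width is
\be
\Gamma(Z'\to\hg)=\frac{c^2+\tilde c^{\,2}}{24\pi}\,\MZp^3\,(1-r_h^2)^3~,\qquad r_h=\frac{M_h}{\MZp}<1~.
\label{eq:width}
\ee
Both operators give a $1+\cos^2\theta_*$ distribution in the scattering angle, so the limits of Section 2 apply to either one. The second operator was set aside in \cite{DFK}. We will see that it is the more effective of the two.

\subsection{Maximal width}

Consider any number of Dirac fermions $\psi_i$, with each color counted separately. Let them have masses $m_i\geq\MZp/2$, electric charges $Q_i$, and vector couplings to the $Z'$ that are diagonal in the mass basis:
\be
\sum_i\bar\psi_i\left[\,g_i\,\gamma^\mu Z'_\mu-h\,(a_i+i\,b_i\gamma_5)\right]\psi_i~.
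\ee
The mass condition closes the tree-level decays into $\psi_i\bar\psi_i$. Off-diagonal Higgs couplings may be present, but they do not enter at one loop because both vector vertices are diagonal. Using the coefficients computed in the Appendix,
\be
\frac{\Gamma(Z'\to\hg)}{\MZp}=\frac{\alpha\,(1-r_h^2)^3}{384\pi^4}
\left[\Big(\sum_iQ_ig_ia_i\,G_S(r_i)\Big)^2+\Big(\sum_iQ_ig_ib_i\,G_P(r_i)\Big)^2\right]~,
\label{eq:general}
\ee
where $r_i=m_i/\MZp$.\footnote{For a single scalar coupling this is half of Eq.~(3.12) in the first arXiv version of \cite{DFK}. Our normalization is checked against the low-energy theorems in the Appendix. Also, the two charged vectorlike leptons of \cite{DFK} have opposite diagonal Higgs couplings, because their Yukawa matrix is traceless, so the two loop functions in Eq.~(3.18) there should be subtracted. We compare our results with the rates as quoted in \cite{DFK}.} The loop functions satisfy
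\be
0<G_S(r)<G_P(r)\leq G_{\rm max}\equiv\frac{\pi^2/2-2\arcsin^2r_h}{1-r_h^2}~,
\label{eq:Gineq}
\ee
and the last inequality is an equality only at $r=1/2$.

The same fermions generate a kinetic mixing with the photon \cite{Holdom}, whose logarithmic part is proportional to $\sum_iQ_ig_i$. We require
\be
\sum_iQ_ig_i=0~.
\label{eq:trace}
\ee
Under these conditions the width obeys
\be
\frac{\Gamma(Z'\to\hg)}{\MZp}\leq\frac{\alpha\,(1-r_h^2)^3\,G_{\rm max}^2}{768\pi^4}
\Big(\sum_iQ_i^2\Big)\Big(\sum_ig_i^2\Big)\sum_i\left(a_i^2+b_i^2\right)~.
\label{eq:bound}
\ee
The prefactor is smaller than $\alpha/3072$, and tends to that value for $r_h\to0$. The three sums measure the contributions of the fermions to the photon, $Z'$ and Higgs self-energies, so they are the natural quantities to hold fixed in a perturbative theory.

To derive the bound, set $w_i=Q_ig_i$. By Eq.~(\ref{eq:Gineq}) and the Cauchy--Schwarz inequality, the square bracket in Eq.~(\ref{eq:general}) is at most
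\be
G_{\rm max}^2\Big(\sum_iw_i^2\Big)\sum_i\left(a_i^2+b_i^2\right)~.
\label{eq:step1}
\ee
By Eq.~(\ref{eq:trace}), the positive $w_i$ add up to $W=\frac12\sum_i|w_i|$, and the negative ones add up to $-W$. The squares in each group add up to at most $W^2$. Thus
\be
\sum_iw_i^2\;\leq\;\frac12\Big(\sum_i|Q_ig_i|\Big)^2\;\leq\;\frac12\Big(\sum_iQ_i^2\Big)\Big(\sum_ig_i^2\Big)~,
\label{eq:step2}
\ee
which gives Eq.~(\ref{eq:bound}).

Let us find when a nonzero bound is saturated. The first inequality in (\ref{eq:step2}) requires exactly one positive and one negative $w_i$, so $w_1=-w_2$. The second requires $|Q_i|\propto|g_i|$ for all $i$. Hence $|Q_1|=|Q_2|$ and $|g_1|=|g_2|$, while any other fermion is neutral under both groups. Replacing $\psi_2$ by its charge conjugate if necessary, we may take $Q_1=Q_2$. Equality in (\ref{eq:step1}) requires $a_i=0$, because $G_S<G_P$. It also requires $b_i\propto w_i$ and $r_1=r_2=1/2$. The extremal spectrum thus consists of two fermions with
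\be
Q_1=Q_2~,\quad g_1=-g_2~,\quad b_1=-b_2~,\quad a_1=a_2=0~,\quad m_1=m_2~,
\label{eq:optimal}
\ee
whose common mass is $\MZp/2$. Substitution in Eq.~(\ref{eq:general}) confirms that it attains the bound.

\subsection{Kinetic mixing versus $\hg$}

Condition (\ref{eq:trace}) removes only the logarithm. In general a finite mixing remains. In particular, the first operator in (\ref{eq:ops}) comes from $H^\dagger H\,Z'_{\mu\nu}B^{\mu\nu}$ or its $SU(2)_W$ analog, where $H$ is the Higgs doublet and $B_{\mu\nu}$ is the hypercharge field strength. These operators mix the gauge bosons when $H$ gets its VEV. This is why the dilepton mode competes with $\hg$ in \cite{DFK}.

The spectrum (\ref{eq:optimal}) is protected from this effect, for any value of the common mass. Let $C_X$ be the transformation that reverses the sign of $Z'_\mu$ and exchanges the two fermions, leaving SM fields unchanged. The Higgs coupling,
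\be
h\left(\bar\psi_1i\gamma_5\psi_1-\bar\psi_2i\gamma_5\psi_2\right)~,
\ee
is odd under $C_X$ and odd under CP. It is therefore invariant under
\be
CP'\equiv CP\times C_X~,
\ee
and so are the mass and gauge terms. On SM fields $CP'$ is the ordinary CP transformation, while the $Z'$ acquires an extra sign. The operators
\be
Z'_{\mu\nu}B^{\mu\nu}~,\quad H^\dagger H\,Z'_{\mu\nu}B^{\mu\nu}~,\quad Z'_\mu\,\bar f\gamma^\mu f~,\quad Z'_\mu\,H^\dagger i\overleftrightarrow D^\mu H~,\quad H^\dagger H\,B_{\mu\nu}\widetilde B^{\mu\nu}
\ee
are all odd, where $f$ is a SM fermion of either chirality. The EDMs of SM particles are odd too. As long as $CP'$ holds, none of these is generated at any loop order; we neglect the tiny breaking by the CKM phase. Decays into SM fermion pairs then require dipole operators, which are suppressed by the fermion mass and by a further loop. By contrast,
\be
H^\dagger H\,Z'_{\mu\nu}\widetilde B^{\mu\nu}
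\ee
is even. It mediates $Z'\to\hg$, and it reduces to a total derivative when $H$ is replaced by its VEV.

The spectrum (\ref{eq:optimal}) also leaves $h^0\to\gamma\gamma$ and $h^0\to Z\gamma$ unchanged at one loop, provided the two fermions have the same electroweak quantum numbers. Their contributions to these amplitudes are proportional to $b_1+b_2=0$.

\section{A model with a large $\hg$ branching fraction}

We extend the SM gauge group by $U(1)_X$, with gauge coupling $g_X$. All SM fields are neutral under it. The new fields, listed in Table~\ref{tab:fields}, are $SU(2)_W$ singlets. The new fermions are vectorlike, so there are no gauge anomalies.

\begin{table}[t]
\centering
\begin{tabular}{c|cccc|l}
field & spin & $SU(3)_c$ & $U(1)_Y$ & $U(1)_X$ & role\\ \hline
$\psi_\pm$ & 1/2 & $\mathbf 1$ & 2 & $\pm1$ & run in the loop\\
$S$ (real) & 0 & $\mathbf 1$ & 0 & 0 & mixes with the Higgs boson\\
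$\phi$ & 0 & $\mathbf 1$ & 0 & 1 & breaks $U(1)_X$\\
$U_\pm$ & 1/2 & $\mathbf 3$ & 2/3 & $\pm1$ & couple the $Z'$ to $u_R$\\
$\Delta$ & 0 & $\bar{\mathbf 3}$ & 4/3 & 0 & lets $\psi_\pm$ decay
\end{tabular}
\caption{Fields beyond the SM. Baryon number is conserved, with $\psi_\pm$, $U_\pm$ and $\Delta$ carrying 1, 1/3 and 2/3, respectively.}
\label{tab:fields}
\end{table}

The mass and Yukawa terms are
\begin{align}
-\mathcal L={}&\sum_\pm\left(m_\psi\,\bar\psi_\pm\psi_\pm+m_U\,\bar U_\pm U_\pm\right)
+y_S\,S\left(\bar\psi_+i\gamma_5\psi_+-\bar\psi_-i\gamma_5\psi_-\right)\nonumber\\
&+\Big[\left(\lambda_+\phi\,\bar U_{+L}+\lambda_-\phi^\dagger\,\bar U_{-L}\right)u_R
+\kappa\,\Delta\sum_\pm\bar\psi_{\pm L}U_{\pm R}+\kappa'\Delta^\dagger u_Rc_R+{\rm H.c.}\Big]~,
\end{align}
with real couplings. The scalar potential is
\be
V=\lambda_HX^2+\mu\,SX+\frac{m_0^2}{2}S^2+\frac{\lambda_S}{4}S^4+\lambda_\phi\Big(|\phi|^2-\frac{v_\phi^2}{2}\Big)^2+M_\Delta^2|\Delta|^2~,
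\ee
where $X=H^\dagger H-v^2/2$ and $v=246$ GeV. The other couplings allowed by the symmetries are taken to be small. For positive quartic couplings and $\mu^2<2\lambda_Hm_0^2$ the potential is non-negative, and its global minimum is at $S=X=\Delta=0$, $|\phi|=v_\phi/\sqrt2$. The $Z'$ mass is $g_Xv_\phi$.

Under $C_X$ we have $\psi_+\leftrightarrow\psi_-$, $U_+\leftrightarrow U_-$, $\phi\leftrightarrow\phi^\dagger$ and $S\to-S$. The field $S$ is also CP odd. The $\mu$ term breaks $C_X$ and CP softly but preserves $CP'$, so the pseudoscalar form of the $S$ coupling is stable under renormalization. The only breaking of $CP'$ in the new sector is $\lambda_+\neq\lambda_-$.

The neutral component of $H$ mixes with $S$ by an angle $\theta$, giving the observed Higgs boson $h^0$ and a heavier scalar $h'$:
\be
\mu v=(M_{h'}^2-M_h^2)\sin\theta\cos\theta~,\qquad 2\lambda_Hv^2=M_h^2\cos^2\theta+M_{h'}^2\sin^2\theta~.
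\label{eq:mixing}
\ee
The pair $\psi_\pm$ then realizes Eq.~(\ref{eq:optimal}), with $Q=2$, $|g_i|=g_X$ and $|b_i|=y_S\sin\theta$. We take $m_\psi>\MZp/2$, and all other new particles at least as heavy as the $Z'$. Equation (\ref{eq:general}) gives
\be
\Gamma_{h\gamma}\equiv\Gamma(Z'\to\hg)=\frac{\alpha}{24\pi^4}\,(g_Xy_S\sin\theta)^2\,(1-r_h^2)^3\,G_P^2\Big(\frac{m_\psi}{\MZp}\Big)\,\MZp~.
\label{eq:modelwidth}
\ee

\subsection{Quark pairs versus $\hg$}

Define $t_\pm=\lambda_\pm v_\phi/(\sqrt2\,m_U)$. The right-handed quark that receives no mass from $\phi$ is proportional to $u_R-t_+U_{+R}-t_-U_{-R}$. Its coupling to the $Z'$ and the corresponding width are
\be
g_u=g_X\,\frac{t_+^2-t_-^2}{1+t_+^2+t_-^2}~,\qquad \Gamma_{u\bar u}=\frac{g_u^2}{8\pi}\,\MZp~.
\ee
Thus $g_u$ vanishes in the $CP'$ limit, and it can be chosen independently of $\Gamma_{h\gamma}$. The flavor involved is the one with the largest parton luminosity.

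We also need the other loop-induced widths. Triangles with three vector vertices, and boxes with four vector vertices of which one is the $Z'$, cancel between $\psi_+$ and $\psi_-$. So do the boxes with a $Z'$, a hypercharge boson and two $S$ legs. The leading vertex that survives couples the $Z'$ to $S$ and to $B_\mu=c_WA_\mu-s_WZ_\mu$, where $s_W^2=1-c_W^2\approx0.23$. Each final state with a photon therefore has a partner with a $Z$ boson, whose rate is smaller by $s_W^2/c_W^2$, up to corrections of order $M_Z^2/\MZp^2$.

Besides turning into $h^0$, the field $S$ can be virtual and produce $h^0h^0$, $ZZ$, $W^+W^-$ or $t\bar t$. Let $\xi$ be the sum of these 3-body widths with a photon, divided by $\Gamma_{h\gamma}$. In the Appendix we show that for $M_{h'}\geq\MZp$, at leading order in $\theta$ and $M_h^2/\MZp^2$,
\be
\xi\leq\left(\frac{\MZp}{1.6~{\rm TeV}}\right)^2~.
\label{eq:xibound}
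\ee
The decays induced by kinetic mixing are negligible, as discussed below. We obtain
\be
B(Z'\to\hg)=\frac{\Gamma_{h\gamma}}{\Gamma_{u\bar u}+(1+\xi)\,\Gamma_{h\gamma}/c_W^2}~,\qquad
\sigma B=\frac{3C_u}{s}\,\frac{\Gamma_{u\bar u}}{\MZp}\,B(Z'\to\hg)~.
\label{eq:BR}
\ee
Inserting the right-hand side of (\ref{eq:xibound}) gives lower limits on both quantities. For $g_u\to0$ and $\MZp=750$ GeV the branching fraction exceeds 60\%.

\begin{table}[t]
\centering
\begin{tabular}{c|cccc|ccc|cc}
 & $\MZp$ (GeV) & $g_X$ & $y_S$ & $g_u$ & $G_P$ & $\Gamma_{h\gamma}/\MZp$ & $\Gamma_{u\bar u}/\MZp$ & $B(\hg)$ & $\sigma B$ (fb)\\ \hline
A & 750 & 1.2 & 1.5 & 0.01 & 3.90 & $3.17\times10^{-6}$ & $3.98\times10^{-6}$ & 35\% & 10\\
B & 750 & 1.2 & 1.5 & 0.02 & 3.90 & $3.17\times10^{-6}$ & $1.59\times10^{-5}$ & 15\% & 17\\
C & 2000 & 1.2 & 1.5 & 0.02 & 3.85 & $3.33\times10^{-6}$ & $1.59\times10^{-5}$ & 12\% & 0.16\\
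D & 2000 & 1.5 & 2.0 & 0.06 & 3.85 & $9.26\times10^{-6}$ & $1.43\times10^{-4}$ & 5\% & 0.63
\end{tabular}
\caption{Benchmark points with $\sin\theta=0.15$, $m_\psi=0.51\,\MZp$ and $M_{h'}=\MZp$, evaluated for $\alpha=1/137$ and $M_h=125$ GeV. The last two columns are leading-order lower limits from Eqs.~(\ref{eq:xibound}) and (\ref{eq:BR}), at $\sqrt s=13$ TeV.}
\label{tab:bench}
\end{table}

Four benchmark points are given in Table~\ref{tab:bench}. For $m_U=3\MZp$ and $t_-=t_+/3$, their values of $g_u$ correspond to $\lambda_+\approx0.5$, 0.7, 0.7 and 1.4.

Point A has a branching fraction $1.5\times10^4$ times the top-loop maximum of \cite{DFK}. Point B has a rate above the weakest value of the ATLAS limit, 11.6 fb, so it is excluded by the $\hg$ search. Rescaling $y_S$ and $g_u$ by a common factor $k<1$ multiplies the rate by $k^2$ and leaves the branching fraction unchanged. Any rate below the current limit at 750 GeV is thus compatible with $B(Z'\to\hg)\geq35\%$.

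Keep the couplings and mass ratios of point C and lower $\MZp$ to 750 GeV. Then $C_u$ increases, the limit on $\xi$ decreases, and $\Gamma_{h\gamma}/\MZp$ drops by at most 5\%. Hence $\sigma B>0.15$ fb and $B(Z'\to\hg)>11\%$ throughout this mass range. Point D matches, with a genuine photon, the 2 TeV rate that required collimated photons in \cite{DFK}.

There is little room for improvement at fixed coupling strength. Combining Eqs.~(\ref{eq:sigma}) and (\ref{eq:bound}) gives a ceiling on $\sigma B$, and our model reaches a fraction $(G_P/G_{\rm max})^2B(Z'\to u\bar u)$ of it. This fraction is at least 0.45 for points B and D.

The proximity of $m_\psi$ to $\MZp/2$ is helpful but not essential. At 750 GeV, $\Gamma_{h\gamma}$ is multiplied by 0.36 for $m_\psi=0.6\,\MZp$, and by 0.08 for $m_\psi=\MZp$. In the latter case point B still gives 1.7 fb. Higher-order corrections scale as $g_X^2/(4\pi)\approx0.1$--0.2 and are enhanced near threshold, so we expect them to be a few tens of percent for the points in the table. We have not included the QCD $K$ factor of about 1.2 \cite{Franceschini}.

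\subsection{Other constraints}

Let us now compare the benchmark points with other measurements. The comparisons in this subsection are analytic estimates; we have not recast any search.

The $Z'$ production cross section is 29 fb for point A and 116 fb for point B, before any branching fraction or acceptance. For points C and D it is below 3 fb and 25 fb, even if the entire luminosity $\sum_qC_q$ is assigned to the up quark. The dijet limits of \cite{TLA} on cross section times acceptance are 0.4 pb at 700 GeV and 50 fb at 1.8 TeV. Points A and C lie more than an order of magnitude below these values, which leaves room for the improvement from larger data sets \cite{scouting}.

The breaking of $CP'$ induces a kinetic mixing $\frac{\epsilon}{2}Z'_{\mu\nu}B^{\mu\nu}$. The up-quark loop, cut off by the $U_\pm$ masses, gives
\be
|\epsilon|\simeq\frac{g_u\,g_Y}{6\pi^2}\left[\ln\frac{m_U}{\MZp}+O(1)\right]\sim10^{-4}\mbox{--}10^{-3}~,
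\ee
where $g_Y\approx0.36$ is the hypercharge coupling. Two-loop terms proportional to $\lambda_+^2-\lambda_-^2$ are of similar size. The tree-level mixing violates $CP'$, and we take it to be no larger. The width into $e^+e^-$ plus $\mu^+\mu^-$ is
\be
\frac{5\,\epsilon^2g_Y^2}{48\pi}\,\MZp\approx4\times10^{-9}\left(\frac{\epsilon}{10^{-3}}\right)^2\MZp~.
\ee
This is at most of order $10^{-3}\,\Gamma_{h\gamma}$, so the dilepton mode does not compete.

An electron EDM requires the breaking of both CP and $CP'$. It arises from a Barr--Zee diagram in which the $Z'$ couples to the electron through $\epsilon$. Adapting the estimate in \cite{McKeen},
\be
|d_e|\sim\frac{m_e}{v}\,\frac{3|\epsilon|g_Y}{4}\,\frac{|\tilde c|}{8\pi^2}\lesssim5\times10^{-27}\,|\epsilon|~e\,{\rm cm}~,
\ee
up to a loop function of order one. The limit $|d_e|<4.1\times10^{-30}\,e$ cm \cite{JILA} then requires $|\epsilon|\lesssim10^{-3}$. The natural size of $\epsilon$ satisfies this for points A--C. Point D is marginal, and may need a partial cancellation against the tree-level mixing. The analogous up-quark EDM is of order $10^{-27}\,e$ cm or less, below the sensitivity of neutron measurements.

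All Higgs rates are multiplied by $\cos^2\theta=0.98$, with no 1-loop correction from $\psi_\pm$ to $h^0\to\gamma\gamma$. If the $S$ tadpole is changed so that $\langle S\rangle\sim\frac12v\sin\theta$, the diphoton amplitude shifts by only about 2\%. The scalar mixing contributes $-3\sin^2\theta\,\ln(M_{h'}/M_h)/(8\pi c_W^2)$ to the $T$ parameter, which is at most 0.01 in magnitude. Our value of $\sin\theta$ is below the limit of about 0.2 found for heavy singlets in \cite{Robens}. The $\psi_\pm$ contribute $8g_Y^2M_W^2/(60\pi^2m_\psi^2)<10^{-4}$ to the $Y$ parameter, below the LEP sensitivity \cite{Barbieri}.

The $\psi_\pm$ decay into $uuc$ through a virtual $\Delta$, with a width of order $(\kappa\kappa't_\pm)^2m_\psi^5/(256\pi^3M_\Delta^4)$. For $\kappa=\kappa'=0.5$ and $M_\Delta=10\,\MZp$ this is $10^{-11}$--$10^{-8}$ GeV. The decays are prompt, yet slow enough that $Z'$ decays through a virtual $\psi$ are negligible. Pair production of $\psi_\pm$ gives six jets at an electroweak rate, which is hard to separate from the QCD background. The $U_\pm$ are heavier than 2.2 TeV. We have assumed that they mix only with $u_R$; the limits from $D$-meson mixing \cite{Isidori} require this alignment to hold at the percent level.

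Finally, the couplings must remain perturbative well above $\MZp$. The 1-loop running is
\be
16\pi^2\frac{dg_X}{d\ln E}=b\,g_X^3~,\qquad
16\pi^2\frac{dy_S}{d\ln E}=y_S\left(7y_S^2-6g_X^2-24g_Y^2\right)~,
\ee
with $b=3$ below $m_U$ and $b=11$ above it. The Landau pole of $g_X$ is at $320\,\MZp$ for points A--C, and at $54\,\MZp$ for point D. Dropping the negative terms shows that the pole of $y_S$ lies above $150\,\MZp$ and $16\,\MZp$, respectively. Equation (\ref{eq:mixing}) gives $\lambda_H=0.23$ at 750 GeV and 0.87 at 2 TeV. The couplings $\lambda_S$ and $\lambda_\phi$ do not enter our rates, and should be of order $y_S^2$ and $g_X^2$. Further physics is thus required one or two orders of magnitude above the resonance mass.

\section{Conclusions}

A small $\hg$ branching fraction is not a necessary feature of a $Z'$ boson produced from quarks. We have derived a sharp bound, Eq.~(\ref{eq:bound}), on the 1-loop width from heavy fermions with diagonal vector couplings to the $Z'$. It does not cover loops of charged bosons or off-diagonal $Z'$ couplings. The only spectrum that attains the bound is a degenerate pair with opposite $Z'$ charges and opposite pseudoscalar Higgs couplings. The symmetry of this pair removes the kinetic mixing and the electron EDM.

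In a renormalizable model built on that pair, the $\hg$ branching fraction can exceed 30\%. The cross section times branching fraction can exceed 10 fb at 750 GeV, and reaches 0.16--0.6 fb at 2 TeV. The price is a doubly charged fermion pair with couplings somewhat larger than one, and a coupling to quarks aligned with the up flavor. In this model the dedicated ATLAS and CMS searches are the leading probe of the $Z'$, and a discovery in $\hg$ need not be accompanied by a visible dijet or dilepton peak.

Such a discovery could be tested further. The model predicts an $h^0Z$ resonance with a transversely polarized $Z$, at 30\% of the $\hg$ rate. It also predicts peaks at the same mass in $\gamma W^+W^-$, $\gamma ZZ$ and $\gamma h^0h^0$, and a heavy Higgs-like scalar. Since large rates are possible at low masses, it would be valuable to extend the $\hg$ searches below 700 GeV.

\appendix
\section{Appendix: The loop integrals}

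Let $P$ and $k$ be the momenta of the $Z'$ and the photon, and $\varepsilon'$ and $\varepsilon$ their polarizations. We allow the scalar to have any invariant mass, $(P-k)^2=z\MZp^2$ with $0\leq z<1$. For an on-shell Higgs boson $z=r_h^2$. Consider a fermion of mass $m=r\MZp$ with $r\geq1/2$, and couplings $Q,g,a,b$.

For the pseudoscalar vertex, only terms linear in $m$ survive in the Dirac trace, and the loop momentum cancels among them. Up to a phase the trace is $4m\,\epsilon^{\mu\nu\rho\sigma}P_\mu\varepsilon'_\nu\varepsilon^*_\rho k_\sigma$. The remaining scalar integral is
\be
\frac{-i}{16\pi^2\MZp^2}\int_0^1dx_1\int_0^{1-x_1}\frac{dx_2}{D}~,\qquad
D=r^2-x_1(1-x_1)+(1-z)\,x_1x_2~.
\ee
The two orientations of the loop contribute equally, and the second operator in (\ref{eq:ops}) gives $2\tilde c$ times the same $\epsilon$-tensor structure. For the scalar vertex, the integrand has the standard extra factor $1-4x_1x_2$ \cite{DFK,Djouadi}. Up to signs common to all fermions,
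\be
c=\frac{e\,Q\,g\,a}{8\pi^2\MZp}\,G_S~,\qquad \tilde c=\frac{e\,Q\,g\,b}{8\pi^2\MZp}\,G_P~,
\label{eq:coeffs}
\ee
where
\be
G_S=2r\int_0^1dx_1\int_0^{1-x_1}\!dx_2\,\frac{1-4x_1x_2}{D}~,\qquad
G_P=2r\int_0^1dx_1\int_0^{1-x_1}\frac{dx_2}{D}~.
\ee
Equations (\ref{eq:width}) and (\ref{eq:coeffs}) give Eq.~(\ref{eq:general}). For large $r$ we have $G_S\to2/(3r)$ and $G_P\to1/r$. Then $c\to eQga/(12\pi^2m)$ and $\tilde c\to eQgb/(8\pi^2m)$, as required by the low-energy theorems based on the $\beta$ function and the axial anomaly \cite{Kniehl}.

In the interior of the integration region, $D>0$ and $0<1-4x_1x_2<1$. Hence $0<G_S<G_P$. Moreover, $D=r^2-d$ with $d\geq0$ independent of $r$, so $r/D$ is strictly decreasing in $r$. The maximum of $G_P$ is therefore at $r=1/2$. Integrating over $x_2$ and using
\be
\int_0^1\frac{dx}{x}\ln\left[1-4\tau x(1-x)\right]=-2F(\tau)~,\qquad F(\tau)\equiv\arcsin^2\!\sqrt\tau~,
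\ee
we find
\be
G_P=\frac{4r}{1-z}\left[F(\tau)-F(z\tau)\right]~,\qquad\tau=\frac{1}{4r^2}\leq1~.
\label{eq:GP}
\ee
Setting $\tau=1$ and $z=r_h^2$ completes the derivation of Eq.~(\ref{eq:Gineq}).

We now turn to the 3-body decays. The width into a photon plus anything produced by $S$ is the integral over $q^2=z\MZp^2$ of the 2-body width, weighted by the spectral density $\rho$ of $S$. The Higgs pole contributes $\sin^2\theta\,\delta(q^2-M_h^2)$ to $\rho$. For $M_h^2\ll q^2<M_{h'}^2$, and at leading order in $\theta$, the continuum comes from the coupling $\mu SH^\dagger H$:
\be
\rho(q^2)=\frac{\mu^2}{(M_{h'}^2-q^2)^2}\,\frac{1}{8\pi^2}\left(1+\frac{3m_t^2\beta_t^3}{q^2}\right)~,\qquad\mu\simeq\frac{M_{h'}^2\sin\theta}{v}~.
\ee
The first term counts the four real components of $H$, each contributing $1/(32\pi^2)$. By the equivalence theorem it describes $h^0h^0$, $ZZ$ and $W^+W^-$. The second term is due to $t\bar t$ produced through a virtual Higgs boson, with $\beta_t^2=1-4m_t^2/q^2$, and is present only above threshold. It equals $\frac34(1-\beta_t^2)\beta_t^3$, which is less than 0.14.

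For $M_{h'}\geq\MZp$ we have $M_{h'}^2/(M_{h'}^2-q^2)\leq1/(1-z)$. The 2-body width is proportional to $(1-z)^3G_P^2$. Using Eq.~(\ref{eq:GP}) and dropping terms of order $r_h^2$,
\be
\xi\leq\frac{1.14\,\MZp^2}{8\pi^2v^2}\int_0^1\frac{dz}{1-z}\left[1-\frac{F(z\tau)}{F(\tau)}\right]^2~.
\ee
The power series $F(\tau)=\sum_nf_n\tau^n$ has positive coefficients. Thus $F(z\tau)/F(\tau)$ is the average of $z^n$ with weights $f_n\tau^n$. Its derivative with respect to $\ln\tau$ is the covariance of $n$ and $z^n$, which is not positive. The integrand is therefore largest at $\tau=1$. Writing $\sqrt z=\sin(\pi u/2)$ with $0\leq u<1$, its square root at that point is
\be
\frac{1-u^2}{\cos(\pi u/2)}=\prod_{n\geq1}\left[1-\frac{u^2}{(2n+1)^2}\right]^{-1}\leq\frac4\pi~,
\ee
since the product increases with $u$ and equals $4/\pi$ at $u=1$. It follows that $\xi\leq2.28\,\MZp^2/(\pi^4v^2)$, which implies Eq.~(\ref{eq:xibound}).

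\end{document}
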